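\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}

\begin{document}
\title{Bohr inequalities in infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32A05, 30B50; Secondary: 46G20, 43A46}
\keywords{Bohr's inequality, Monomial convergence, Dirichlet polynomial, Sidon constant, Bohnenblust--Hille inequality}

\begin{abstract}
We prove a Bohr type inequality for polydiscs with unequal radii and apply it to Bohr's absolute convergence problem.
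\begin{enumerate}
\item[(i)] Let $1>r_1\geq r_2\geq\cdots\geq0$ satisfy $r_1^2+\cdots+r_n^2\leq\log n-A(\log n)^{1/3}$ for large $n$, where $A$ is a suitable absolute constant. Then the power series of every bounded holomorphic function on the unit ball of $c_0$ converges absolutely at $r$.
\item[(ii)] This is false for small $A>0$, so the second order term has exact order $(\log n)^{1/3}$. In particular, absolute convergence fails at $r_n=(n+1)^{-1/2}$.
\item[(iii)] Up to a power of $\log N$, the Sidon constant for Dirichlet polynomials of length $N$ equals $(\sum_{n\leq N}1/P(n))^{1/2}$, where $P(n)$ is the largest prime factor of $n$.
\end{enumerate}
\end{abstract}
\maketitle

\section*{Introduction}

For a power series $f=\sum_\alpha a_\alpha z^\alpha$ and radii $r=(r_1,r_2,\ldots)$, put
$$
M(f,r):=\sum_\alpha|a_\alpha|r^\alpha .
$$
In one variable, Bohr's inequality \cite{B2} says that $M(f,r)\leq\|f\|_\infty$ when $r\leq1/3$. Paulsen, Popescu and Singh \cite{PPS} and Popescu \cite{Po} extended it to noncommuting variables, where the condition becomes $\|r\|_2\leq1/3$ in every dimension. For the polydisc in $\CC^n$ with equal radii, the work of Boas and Khavinson \cite{BK}, of Defant, Frerick, Ortega-Cerd\`a, Ouna\"ies and Seip \cite{DFOOS}, and of Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} places the threshold at $\|r\|_2^2\sim\log n$.

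Bohr came to his inequality from the absolute convergence problem for Dirichlet series \cite{B1}, in which there are infinitely many variables and the radii are far from equal. Define
$$
\cB(r):=\sup\{M(f,r):\ f\text{ is a polynomial},\ \|f\|_\infty\leq1\},\qquad
S_n:=r_1^2+\cdots+r_n^2,
$$
where $\|f\|_\infty$ is the supremum on the unit polydisc. By the closed graph theorem and Fej\'er approximation, $\cB(r)<\infty$ exactly when the power series of every bounded holomorphic function on the unit ball of $c_0$ converges absolutely at $r$. Bohr showed that $r\in\ell_2$, with all $r_i<1$, is sufficient, and Bohnenblust and Hille \cite{BH} showed that the exponent $2$ cannot be raised. The most precise result known to us is due to Bayart, Defant, Frerick, Maestre and Sevilla-Peris \cite{BDFMS}. For nonincreasing $r$ with $r_1<1$, the condition $\limsup S_n/\log n<1$ is sufficient, and $\limsup S_n/\log n\leq1$ is necessary.

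The finite form of Bohr's problem asks for the Sidon constant $S(N)$, the least number such that
$$
\sum_{n\leq N}|a_n|\leq S(N)\sup_{t\in\mathbb R}\Big|\sum_{n\leq N}a_nn^{-it}\Big|
$$
for all scalars $a_n$. Following Konyagin and Queff\'elec \cite{KQ} and de la Bret\`eche \cite{dlB}, it was proved in \cite{DFOOS} that
\begin{equation*}
S(N)=\sqrt N\exp\Big(-\big(\tfrac1{\sqrt2}+o(1)\big)\sqrt{\log N\log\log N}\Big).
\end{equation*}
Brevig \cite{Br} estimated the error term.

In both problems the known lower bounds come from random polynomials. The upper bounds in \cite{BDFMS} apply the Bohnenblust--Hille inequality to the last few variables of each monomial and hypercontractivity to the others. We keep this scheme, but improve the second step.

In Section 1, we prove the inequality that makes this possible. Let $4/3\leq q\leq2$ and $s=\|r\|_2^2$. For small radii, the best constant in $M(g,r)\leq K\|g\|_q$ is about $e^{s/q}$. We show that the Hilbert space constant $e^{s/2}$ can be restored at the price of a very small power of the supremum norm. If all $r_i\leq e^{-l}$ and $l$ is large enough, then
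$$
M(g,r)\leq Ce^{s/2}\,\|g\|_q^{1-\theta}\|g\|_\infty^\theta,\qquad\theta=\frac{128(2-q)}l .
$$
The proof separates the large eigenvalues of a covariance matrix from the small ones. A separation of this kind occurs, for another purpose, in the regularity lemma of De and Servedio \cite{DS}.

In Section 2, we deduce that there is an absolute constant $A$ such that, for nonincreasing $r$ with $r_1<1$,
$$
S_n\leq\log n-A(\log n)^{1/3}\ \text{ for large }n\quad\Longrightarrow\quad\cB(r)<\infty .
$$

In Section 3, we prove a converse. There is an absolute constant $a>0$ such that, if $\frac1{2i}\leq r_i^2\leq\frac1i$ for large $i$, then
$$
\cB(r)<\infty\quad\Longrightarrow\quad S_n\leq\log n-a(\log n)^{1/3}\ \text{ for large }n .
$$
Thus the exponent $1/3$ is exact, although we do not identify the best constant in front of it. The Kahane--Salem--Zygmund bound for random polynomials is too small here by a factor $\exp(c(\log n)^{1/3})$. This contrasts with the case of equal radii and degree $m$, where the polynomial growth of the Bohnenblust--Hille constants, proved by Pellegrino and Teixeira \cite{PT}, leaves room only for a power of $m$.

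In Section 4, we show that no such factor occurs for Dirichlet polynomials. With $P(n)$ the largest prime factor of $n$ and $P(1):=1$, we obtain
$$
S(N)=(\log N)^{O(1)}\Big(\sum_{n\leq N}\frac1{P(n)}\Big)^{1/2}.
$$
An asymptotic formula for the last sum was found by Erd\H os, Ivi\'c and Pomerance \cite{EIP}.

Throughout, polynomials are analytic, $\|\cdot\|_q$ and $\langle\cdot,\cdot\rangle$ refer to normalized Haar measure on the torus, and $C,c$ are positive absolute constants that may change from line to line.

\section{Bohr inequalities with $L^q$ norms}

We use three known inequalities. For a vector $b$, write $\ell_b(z):=\sum_ib_iz_i$, and let $\|b\|$ be its Euclidean norm. Weissler's hypercontractive inequality \cite{W}, in the polydisc form of \cite{Ba}, gives for every polynomial $g=\sum a_\alpha z^\alpha$
\begin{equation}\label{weis}
\sum_\alpha(q/2)^{|\alpha|}|a_\alpha|^2\leq\|g\|_q^2\quad(1\leq q\leq2),\qquad
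\|\ell_b\|_p\leq\sqrt{p/2}\,\|b\|\quad(p\geq2).
\end{equation}
The Bohnenblust--Hille inequality, in the form of \cite{DFOOS}, states that
\begin{equation}\label{bh}
\Big(\sum_{|\alpha|=d}|a_\alpha|^q\Big)^{1/q}\leq C^d\|g\|_\infty,\qquad q=\frac{2d}{d+1}.
\end{equation}
Finally, Ricard and Xu \cite{RX} proved that every conditional expectation $E$ satisfies
\begin{equation}\label{rx}
\|EF\|_q^2+(q-1)\|F-EF\|_q^2\leq\|F\|_q^2,\qquad1<q\leq2 .
\end{equation}

A Gaussian vector can be resampled along a subspace without changing its orthogonal component. The first lemma is an approximate substitute on the torus.

\begin{lemma}\label{couple}
Let $H\subset J$ be finite sets, and let $v_1,\ldots,v_R\in\CC^{J\setminus H}$ be orthonormal vectors whose entries have modulus at most $\kappa\leq1$. Let $P$ be the orthogonal projection of $\CC^J$ whose kernel is spanned by $v_1,\ldots,v_R$ and the coordinate vectors $e_i$, $i\in H$. There is a pair $(z,z')$ of random points of $\TT^J$, each uniformly distributed, such that the operator $TF(z):=\EE[F(z')\,|\,z]$ is selfadjoint on $L^2$ and
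$$
\|T\ell_b-\ell_{Pb}\|_4\leq C(R\kappa)^{1/6}\|b\|,\qquad b\in\CC^J .
$$
\end{lemma}

\begin{proof}
On the coordinates in $H$ we choose $z$ and $z'$ independently of each other and of the remaining coordinates. So we may assume that $H=\emptyset$ and $R\geq1$.

Let $\phi_1,\ldots,\phi_{2R}$ be the real and imaginary parts of the functions $\sqrt2\,\ell_{v_a}$. They are orthonormal, and $\sum_a\langle\ell_b,\phi_a\rangle\phi_a=\ell_{b-Pb}$. Let $\partial_i$ be the derivative with respect to $\arg z_i$, and consider the real vector fields $X_a:=\sum_i(\partial_i\phi_a)\partial_i$. Since $\sum_i\partial_i^2\phi_a=-\phi_a$, we have $X_a^*F=\phi_aF-X_aF$.

Write $\phi_a=\sum_i(c_iz_i+\bar c_i\bar z_i)$, where $|c_i|\leq\kappa$. Then
$$
X_a\ell_b=\langle\ell_b,\phi_a\rangle-e,\qquad e:=\sum_ic_ib_iz_i^2 .
$$
By \eqref{weis}, $\|\phi_ae\|_2\leq\|\phi_a\|_4\|e\|_4\leq C\kappa\|b\|$, and by orthogonality $\|X_ae\|_2\leq C\kappa^2\|b\|$. Hence $L:=\sum_aX_a^*X_a$ satisfies
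\begin{equation}\label{gen}
\|L\ell_b-\ell_{b-Pb}\|_2\leq CR\kappa\|b\| .
\end{equation}

The form $\sum_a\|X_aF\|_2^2$ on $C^\infty(\TT^J)$ is closable, and it is Markovian by the chain rule. Therefore the Friedrichs extension of $L$ generates selfadjoint positivity preserving operators $e^{-tL}$ which fix the constants \cite[Theorems 1.4.1 and 3.1.1]{FOT}. Put $T:=e^{-tL}$ with $t=(R\kappa)^{-1/2}$, and give $(z,z')$ the law determined by $\EE F(z)G(z')=\int F\cdot TG$.

Since $|e^{-tx}-e^{-ty}|\leq t|x-y|$ for $x,y\geq0$, the spectral theorem and \eqref{gen}, applied to $Pb$ and to $b-Pb$, give
$$
\|T\ell_b-\ell_{Pb}\|_2\leq(e^{-t}+CtR\kappa)\|b\|\leq C(R\kappa)^{1/2}\|b\| .
$$
The $L^8$ norm of the same function is at most $4\|b\|$ by \eqref{weis}. Now use $\|F\|_4\leq\|F\|_2^{1/3}\|F\|_8^{2/3}$.
\end{proof}

Suppose that finitely many variables are divided into blocks. We call a polynomial \emph{block-affine} if it has degree at most one in each block. Given radii $r_i>0$, set
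$$
[h]:=\Big(\sum_\alpha|c_\alpha|^4r^{-2\alpha}\Big)^{1/4}\qquad\text{for }h=\sum_\alpha c_\alpha z^\alpha .
$$
The next proposition is the main step. Raising $t$ by one multiplies the first term by $(q-1)^{-1}$, which is close to $1$ when $q$ is close to $2$, and multiplies the second by the small number $\eta$.

\begin{proposition}\label{core}
There is an absolute constant $\eta_0\in(0,1/3)$ with the following property. Let $0<\eta\leq\eta_0$, let $0<r_i\leq\eta^{64}$ for all $i$, and put $s:=\sum r_i^2$. Let $4/3\leq q\leq2$, and suppose there are $B$ blocks. Then
\begin{equation}\label{ind}
|\langle g,h\rangle|\leq(1+3\eta)^B\Big((q-1)^{-t}\|g\|_q\|h\|_2+\eta^te^s\|g\|_\infty[h]\Big)
\end{equation}
for every polynomial $g$, every block-affine polynomial $h$, and every integer $t\geq0$.
\end{proposition}

\begin{proof}
We use induction on $B$, the case $B=0$ being trivial. The case $t=0$ follows from the Cauchy--Schwarz estimate $\|h\|_2^2\leq[h]^2\prod_i(1+r_i^2)^{1/2}$. So let $B,t\geq1$, and normalize $\|h\|_2=1$.

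Let $z=(z_i)_{i\in J}$ be the variables of one block, put $w:=\sum_{i\in J}r_i^2$, and let $x$ denote the other variables. We regard $g(z)$ and $h(z)$ as polynomials in $x$. Write
$$
h(z)=\sum_\alpha\big(a_\alpha+\ell_{b_\alpha}(z)\big)x^\alpha,\qquad
y_\alpha^2:=\sum_{i\in J}|b_{\alpha,i}|^4r_i^{-2},\quad y_\alpha\geq0 .
$$
Then
\begin{equation}\label{flat}
[h]^4=\sum_\alpha(|a_\alpha|^4+y_\alpha^2)r^{-2\alpha},\qquad\|b_\alpha\|^2\leq\sqrt w\,y_\alpha .
\end{equation}
For $u\in\CC^J$ put $g_u:=\int g(z)\overline{\ell_u(z)}\,dz$, and define $h_u$ likewise, so that $h_u=\sum_\alpha\langle b_\alpha,u\rangle x^\alpha$. The polynomial $g_u$ is the part of $g$ that is linear in $z$, evaluated at $z=\bar u$. Since $g$ is analytic,
\begin{equation}\label{cauchy}
\|g_u\|_\infty\leq\max_i|u_i|\cdot\|g\|_\infty .
\end{equation}

\emph{Splitting $h$.} The matrix $Q:=\sum_\alpha b_\alpha b_\alpha^*$ is positive, with trace at most $1$. Let $H:=\{i:Q_{ii}>\eta^{29}\}$, so that $|H|\leq\eta^{-29}$. Diagonalize the compression of $Q$ to $\CC^{J\setminus H}$, and let $v_1,\ldots,v_R$ be the orthonormal eigenvectors with eigenvalue greater than $\eta^5$. Then $R\leq\eta^{-5}$. Since $\eta^5|v_{a,i}|^2\leq Q_{ii}$, their entries have modulus at most $\eta^{12}$.

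Let $\cU$ be the orthonormal system formed by the $v_a$ and the $e_i$, $i\in H$, and take $P$, $(z,z')$ and $T$ from Lemma \ref{couple}. If $\eta_0$ is small enough, then
\begin{equation}\label{T}
\|T\ell_b-\ell_{Pb}\|_4\leq\eta\|b\|,\qquad b\in\CC^J .
\end{equation}
Put $h'(z):=\sum_\alpha(a_\alpha+\ell_{Pb_\alpha}(z))x^\alpha$. Then $h-h'=\sum_{u\in\cU}\ell_uh_u$ is orthogonal to $h'$. Letting $T$ act on each coefficient, we have
\begin{equation}\label{three}
\langle g,h\rangle=\EE\langle Tg(z),h'(z)\rangle+\EE\langle g(z),(h'-Th')(z)\rangle+\sum_{u\in\cU}\langle g_u,h_u\rangle .
\end{equation}
The inner products on the right involve only $B-1$ blocks. We estimate the norms that occur in each term.

\emph{First term.} Write $h'(z)=h_0+\sum_iz_ih_i'$. The Gram matrix of the $h_i'$ has trace at most $1$ and norm $\|PQP\|\leq\eta^5$. The variance of $\|h'(z)\|_2^2$ is therefore
$$
2\sum_i|\langle h_i',h_0\rangle|^2+\sum_{i\neq j}|\langle h_i',h_j'\rangle|^2\leq3\eta^5\leq\eta^4 .
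$$
Also, by \eqref{flat},
$$
\EE|a_\alpha+\ell_{Pb_\alpha}|^4\leq(|a_\alpha|^2+2\|b_\alpha\|^2)^2\leq(1+4w)(|a_\alpha|^4+y_\alpha^2).
$$
Consequently,
\begin{equation}\label{first}
\big(\EE\|h'(z)\|_2^4\big)^{1/4}\leq\|h'\|_2+\eta,\qquad\EE[h'(z)]\leq e^w[h].
\end{equation}

\emph{Second term.} By \eqref{T}, the coefficient of $x^\alpha$ in $h'-Th'$ has $L^4$ norm at most $\eta\|b_\alpha\|$. Minkowski's inequality, \eqref{flat}, and $w^{1/4}\leq e^w$ give
\begin{equation}\label{second}
\big(\EE\|(h'-Th')(z)\|_2^4\big)^{1/4}\leq\eta,\qquad\EE[(h'-Th')(z)]\leq\eta e^w[h].
\end{equation}

\emph{Third term.} Put $G:=g(z')-Tg(z)$, a function of $(z,z',x)$. For a unit vector $b\in\ker P$,
$$
g_b=\EE\big(G\,\overline{\ell_b(z')}\big)+\EE\big(Tg(z)\,\overline{T\ell_b(z)}\big).
$$
The conjugate exponent $q'$ is at most $4$, and $\|\ell_b\|_{q'}\leq\sqrt{q'/2}\leq(q-1)^{-1/2}$. Fix $x$, apply H\"older's inequality and \eqref{T}, and take the supremum over $b$. Then take the $L^q$ norm in $x$. Since $q\leq2$, Minkowski's inequality yields
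\begin{equation}\label{third}
\Big(\sum_{u\in\cU}\|g_u\|_q^2\Big)^{1/2}\leq\Big\|\Big(\sum_{u\in\cU}|g_u|^2\Big)^{1/2}\Big\|_q
\leq(q-1)^{-1/2}\|G\|_q+\eta\|g\|_q .
\end{equation}
By \eqref{flat}, we have $[h_{e_i}]\leq r_i^{1/2}[h]\leq\eta^{32}[h]$ and $[h_{v_a}]\leq w^{1/4}[h]$. Together with \eqref{cauchy}, this gives
\begin{equation}\label{gain}
\sum_{u\in\cU}\|g_u\|_\infty[h_u]\leq(\eta^3+\eta^7w^{1/4})\|g\|_\infty[h]\leq\eta^2e^w\|g\|_\infty[h].
\end{equation}

\emph{Conclusion.} Apply the induction hypothesis with parameter $t$ to the first two terms of \eqref{three}, and with parameter $t-1$ to the third. Omit the common factor $(1+3\eta)^{B-1}$. By \eqref{first}, \eqref{second} and \eqref{third}, the $L^q$ terms add up to at most
$$
(q-1)^{-t}\Big(\|Tg\|_q\|h'\|_2+(q-1)^{1/2}\|G\|_q\|h-h'\|_2+3\eta\|g\|_q\Big).
$$
By the Cauchy--Schwarz inequality and \eqref{rx}, applied to $g(z')$ and the conditional expectation given $(z,x)$, this is at most $(q-1)^{-t}(1+3\eta)\|g\|_q$. Since $\|Tg(z)\|_\infty\leq\|g\|_\infty$, the estimates \eqref{first}, \eqref{second} and \eqref{gain} bound the remaining terms by $(1+2\eta)\eta^te^s\|g\|_\infty[h]$. This proves \eqref{ind}.
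\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C_0\geq1000$ with the following property. Let $4/3\leq q\leq2$, $s:=\sum r_i^2$, and
$$
l\geq C_0\big((2-q)s+\log(2+s)\big),\qquad\theta:=128(2-q)/l .
$$
If $0\leq r_i\leq e^{-l}$ for all $i$, then every polynomial $g$ satisfies
$$
M(g,r)\leq Ce^{s/2}\|g\|_q^{1-\theta}\|g\|_\infty^\theta .
$$
\end{theorem}

\begin{proof}
We may assume that all $r_i>0$ and that $g=\sum a_\alpha z^\alpha\neq0$. Let $m:=\lceil5s\rceil+1$. Call $\alpha$ \emph{good} if $|\alpha|\leq m$ and all $\alpha_i\leq1$. Put $x_i:=2r_i^2/q$, so that $\sum x_i\leq s+(2-q)s$ and $\sum x_i\leq3s/2$. The hypothesis on $l$ gives
$$
\sum_{\alpha\text{ not good}}x^\alpha\leq\sum_ix_i^2\prod_j(1-x_j)^{-1}+e^{-m}\prod_j(1+ex_j)\leq Ce^s .
$$
By \eqref{weis} and the Cauchy--Schwarz inequality, these $\alpha$ contribute at most $Ce^{s/2}\|g\|_q$ to $M(g,r)$.

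Assign the variables independently and uniformly to $B:=m^2$ blocks. A good monomial is block-affine with probability at least $1/2$. So, for some assignment, the contribution of the good monomials is at most $2\langle g,h\rangle$, where $h$ is the sum of $r^\alpha\operatorname{sgn}(a_\alpha)z^\alpha$ over the block-affine monomials. Both $\|h\|_2^2$ and $[h]^4$ are at most $e^s$.

Take $\eta:=e^{-l/64}$. If $C_0$ is large, then $\eta\leq\eta_0$ and $B\eta\leq1$, and Proposition \ref{core} gives
$$
\langle g,h\rangle\leq C\big((q-1)^{-t}e^{s/2}\|g\|_q+\eta^te^{2s}\|g\|_\infty\big).
$$
Choose $t:=\lceil\frac{64}l(2s+\log(\|g\|_\infty/\|g\|_q))\rceil$. The second term in the parentheses is then at most $\|g\|_q$. Since $(q-1)^{-1}\leq e^{2(2-q)}$ and $(2-q)s\leq l$, we also have $(q-1)^{-t}\leq C(\|g\|_\infty/\|g\|_q)^\theta$.
\end{proof}

We now allow large radii and add a second set of variables. Below, $K$ denotes a constant that depends only on upper bounds for $(1-\max r_i)^{-1}$ and $\sum r_i^4$.

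\begin{theorem}\label{mixed}
Let $r\in[0,1)^n$ and $s:=\sum r_i^2$. Let $d\geq2$ be an integer, let $l\geq C_0(2s/d+\log(2+s))$, and put $s_l:=\sum_{r_i>e^{-l}}r_i^2$. Let $\tau>0$ and $0\leq\rho_j\leq\tau$. For a set $\Gamma$ of multi-indices of length $d$, put
$$
X:=\sum_{\beta\in\Gamma}\prod_j\big(\rho_j^2(\rho_j/\tau)^{1/d}\big)^{\beta_j}.
$$
If $f(z,y)=\sum_\beta g_\beta(z)y^\beta$ is a polynomial with $\|f\|_\infty\leq1$, then
$$
\sum_{\beta\in\Gamma}\rho^\beta M(g_\beta,r)\leq KC^d\,e^{s/2+Cs_l/d}\,\tau^{1-256/l}\max(X^{1/2},X^{1/4}).
$$
\end{theorem}

\begin{proof}
Let $q:=2d/(d+1)$, so that $2-q=2/(d+1)$, and let $\theta$ be as in Theorem \ref{main}. We first show that every polynomial $g(z)$ with $\|g\|_\infty\leq1$ satisfies
\begin{equation}\label{all}
M(g,r)\leq Ke^{s/2+Cs_l/d}\|g\|_q^{1-\theta}.
\end{equation}
Let $c_1$ be a small absolute constant. Taking a Taylor coefficient with respect to some of the variables increases neither $\|g\|_q$ nor $\|g\|_\infty$. Hence the variables with $r_i>c_1$ can be removed at the cost of the factor $\prod_{r_i>c_1}(1-r_i)^{-1}\leq K$.

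Next expand $g=\sum_\gamma g_\gamma z^\gamma$ in the variables with $e^{-l}<r_i\leq c_1$. By \eqref{weis} and Minkowski's inequality, $\sum_\gamma(q/2)^{|\gamma|}\|g_\gamma\|_q^2\leq\|g\|_q^2$. H\"older's inequality gives
$$
\sum_\gamma r^\gamma\|g_\gamma\|_q^{1-\theta}\leq\|g\|_q^{1-\theta}\prod_i(1-x_i)^{-(1+\theta)/2},
\qquad x_i:=\tfrac2qr_i^{2-2\theta},
$$
where the product runs over these variables. Here $x_i\leq(1+C/d)r_i^2$, because $2\theta l\leq512/d$. For small $c_1$ we have $x_i\leq1/2$, so $(1-x_i)^{-1}\leq\exp(x_i+x_i^2)$. Applying Theorem \ref{main} to each $g_\gamma$, we obtain \eqref{all}.

Apply \eqref{bh} to $f(z,\cdot)$ and integrate in $z$. This gives $\sum_{|\beta|=d}\|g_\beta\|_q^q\leq C^{dq}$. By H\"older's inequality,
$$
\sum_{\beta\in\Gamma}\rho^\beta\|g_\beta\|_q^{1-\theta}\leq C^d\Big(\sum_{\beta\in\Gamma}\rho^{\nu\beta}\Big)^{1/\nu},
\qquad\frac1\nu:=1-\frac{1-\theta}q .
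$$
We have $1-2/\nu=(1-256/l)/d$ and $l\geq512$, so $2+1/d\leq\nu\leq4$. The last factor is therefore at most $\tau^{1-256/l}X^{1/\nu}$. Combining this with \eqref{all} proves the theorem.
\end{proof}

\section{Bohr inequalities on the unit ball of $c_0$}

We apply Theorem \ref{mixed} to the first $n$ variables and the later ones. Three losses occur, with exponents of order $d$, $l/d$ and $(\log n)/l$. They balance when $d$ has order $(\log n)^{1/3}$.

\begin{theorem}\label{suff}
There is an absolute constant $A$ such that $\cB(r)<\infty$ whenever $1>r_1\geq r_2\geq\cdots\geq0$ and
$$
S_n\leq\log n-A(\log n)^{1/3}\qquad\text{for all large }n .
$$
\end{theorem}

\begin{proof}
If $r\in\ell_2$, the Cauchy--Schwarz inequality suffices, so assume that $S_n\to\infty$. Monotonicity gives $r_i^2\leq(\log i)/i$ for large $i$. Thus $r\in\ell_\nu$ for every $\nu>2$. In this proof $K$ may depend on $r$. Let $f=\sum a_\alpha z^\alpha$ be a polynomial with $\|f\|_\infty\leq1$.

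Let $n_j$ be the least $n$ with $S_n\geq j$, so that $j\leq S_{n_j}<j+1$. Put
$$
p_j:=\lceil j^{1/3}\rceil,\qquad d_j(\alpha):=\sum_{i>n_j}\alpha_i .
$$
We consider only $j\geq j_0$, where $j_0$ is large and depends on $r$. The $\alpha$ with $d_{j_0}(\alpha)<p_{j_0}$ contribute at most $K$ to $M(f,r)$. To see this, expand $f$ in the first $n_{j_0}$ variables, and apply \eqref{bh} and H\"older's inequality to each coefficient.

For every other $\alpha$ there is a largest $j\geq j_0$ with $d_j(\alpha)\geq p_j$. For this $j$ we have $d_{j+1}(\alpha)\leq p_{j+1}-1\leq p_j$. Let $M_{j,d}$ be the contribution of the $\alpha$ with a given $j$ and with $d_j(\alpha)=d$. Write
$$
n:=n_j,\quad p:=p_j,\quad k:=\log n,\quad s:=S_n,\quad\Delta:=k-s\geq Ak^{1/3}.
$$
Then $d\geq p$ and $s\leq2d^3$. Apply Theorem \ref{mixed} with $z=(z_1,\ldots,z_n)$, with $\rho_i=r_i$ for $i>n$, and with
$$
\tau:=\sqrt{k/n},\qquad l:=10C_0(\sqrt{kd}+d^2).
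$$
The set $\Gamma$ consists of the multi-indices of length $d$ that have degree at most $p$ in the variables beyond $n_{j+1}$.

If $r_i>e^{-l}$, then $i\leq e^{3l}$, so $s_l\leq3l$. Moreover, $\sqrt{k/d}\leq2d+\sqrt\Delta$. Thus both $s_l/d$ and $k/l$ are at most $C(d+\sqrt\Delta)$, and we obtain
\begin{equation}\label{Mjd}
M_{j,d}\leq K\sqrt k\,\exp\big(-\Delta/2+C\sqrt\Delta+Cd\big)\max(X^{1/2},X^{1/4}).
\end{equation}

It remains to estimate $X$. For $i>n$ we have $(r_i/\tau)^2\leq(n/i)^{1/2}$. Also $\sum_{n<i\leq ne^v}r_i^2\leq\Delta+v$ for $v\geq0$. The numbers $x_i:=r_i^2(r_i/\tau)^{1/d}$ therefore satisfy
$$
\sum_{i>n}x_i\leq\sum_{i>n}r_i^2(n/i)^{1/(4d)}\leq\int_0^\infty(\Delta+v)\,e^{-v/(4d)}\frac{dv}{4d}=\Delta+4d .
$$
Let $\Lambda\geq e$ be an absolute constant, and take $j_0$ so large that $\Lambda r_i^2\leq1/2$ for $i>n_{j_0}$. Each $\beta\in\Gamma$ has degree at least $d-p$ in the variables with $n<i\leq n_{j+1}$, and $\sum r_i^2\leq2$ over this range. Hence
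\begin{align*}
X&\leq\Lambda^{p-d}8^p\prod_{n<i\leq n_{j+1}}(1-\Lambda x_i)^{-1}\prod_{i>n_{j+1}}(1-x_i/8)^{-1}\\
&\leq(8\Lambda)^pe^{4\Lambda+\Delta/4}(e/\Lambda)^d .
\end{align*}
Choose $\Lambda$ so that $(e/\Lambda)^{1/4}e^C\leq1/2$, with $C$ as in \eqref{Mjd}. Summing over $d$, we find
$$
\sum_{d\geq p}M_{j,d}\leq K\sqrt k\,\exp(-\Delta/4+Cp).
$$
Finally, $j\leq k$ and $p\leq2k^{1/3}$. If $A$ is a large enough absolute constant, the right side is at most $K\exp(-j^{1/3})$, which is summable in $j$.
\end{proof}

\section{Sharpness of the exponent $1/3$}

The supremum of a random polynomial in $n$ variables exceeds its $L^2$ norm by a factor of about $\sqrt n$. We shall add many further variables without paying for them in this factor. Each new variable is multiplied by a translate of a concentrated polynomial in the earliest variables, so that only a small proportion of the new variables matter at any one point.

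We use the following consequence of Bernstein's inequality. If $g$ has degree $m$ and the arguments of the coordinates of $x,x'\in\TT^n$ differ by at most $\delta$, then
\begin{equation}\label{bern}
|g(x)-g(x')|\leq m\delta\|g\|_\infty .
\end{equation}

\begin{theorem}\label{nec}
There is an absolute constant $a>0$ with the following property. If $0\leq r_i<1$ for all $i$, if $\frac1{2i}\leq r_i^2\leq\frac1i$ for all large $i$, and if $\cB(r)<\infty$, then
$$
S_n\leq\log n-a(\log n)^{1/3}\qquad\text{for all large }n .
$$
\end{theorem}

\begin{proof}
Suppose the bounds on $r_i$ hold for $i>i_0$, and write $W(I):=\sum_{i\in I}r_i^2$. Let $T\geq3$ be an absolute integer constant, to be chosen at the end. The constants $C,c$ below do not depend on $T$. For large $n$, put
$$
k:=\log n,\qquad p:=\big\lfloor(k/(8000T^2))^{1/3}\big\rfloor,\qquad D:=8Tp .
$$
Starting at $i_0+1$, choose consecutive intervals of integers $E_1,\ldots,E_p$ with $D\leq W(E_b)\leq D+1$. They end at an index $n_1$ with $\log(1+n_1)\leq3pD$. Thus
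\begin{equation}\label{size}
(1+n_1)^{4D}\leq\exp(768T^2p^3)\leq n^{1/10}.
\end{equation}
Let $I:=\{n_1+1,\ldots,n\}$. Starting at $n+1$, choose consecutive intervals $L_1,\ldots,L_p$ with $T\leq W(L_b)\leq T+1$. They end at an index $n_2\leq ne^{3Tp}$. We denote the variables in the $E_b$ by $x$, those in $I$ by $z$, and those in the $L_b$ by $y$.

\emph{Concentrated polynomials.} Let $G_b:=\prod_{i\in E_b}(1+r_ix_i)$, and let $g_b$ be the sum of its terms of degree at most $4D$. Then $\|G_b-g_b\|_2^2\leq e^{-4D}e^{e(D+1)}\leq1$. Parseval's identity for $(1+r_ix_i)^{1/2}$ gives $\|1+r_ix_i\|_1\leq1+r_i^2/4+r_i^4$. Since $\sum_{i>i_0}r_i^4\leq2$, we obtain, using also \eqref{size},
\begin{equation}\label{gb}
\|g_b\|_2\geq ce^{W(E_b)/2},\qquad1\leq\|g_b\|_1\leq Ce^{W(E_b)/4},\qquad\|g_b\|_\infty\leq n^{1/10}.
\end{equation}

We claim that there are points $\omega_j\in\TT^{E_b}$, $j\in L_b$, such that
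\begin{equation}\label{mask}
\sum_{j\in L_b}r_j^\nu|g_b(\omega_jx)|^\nu\leq2\|g_b\|_\nu^\nu\sum_{j\in L_b}r_j^\nu
\qquad(x\in\TT^{E_b},\ \nu=1,2),
\end{equation}
where $\omega_jx$ is the coordinatewise product. Choose the $\omega_j$ independently and uniformly. On $L_b$ we have $r_j^2\leq1/n$, so $(\sum r_j^\nu)^2\geq n\sum r_j^{2\nu}$. By Hoeffding's inequality, for fixed $x$ the left side of \eqref{mask} exceeds $3/2$ times its mean with probability at most $\exp(-n^{3/5}/2)$. There are at most $\exp(n^{1/10}\log n)$ points $x$ whose coordinates are $n$th roots of unity. So some choice of the $\omega_j$ gives the factor $3/2$ at all these points, and \eqref{bern} then gives \eqref{mask} everywhere.

\emph{Sparse vectors.} Put
$$
u_b(x,y):=\big(r_jg_b(\omega_jx)y_j\big)_{j\in L_b},\qquad\sigma_b:=W(L_b)^{1/2}\|g_b\|_2,\qquad m:=\lceil n/k^2\rceil .
$$
For $x,y$ on the torus, \eqref{gb} and \eqref{mask} give
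$$
\|u_b\|_{\ell_2}\leq2\sigma_b,\qquad
\|u_b\|_{\ell_1}\leq C\sqrt{n_2}\,e^{-D/4}\sigma_b\leq C\sqrt n\,e^{-Tp/2}\sigma_b\leq\sqrt m\,\sigma_b .
$$
Order the coordinates of $u_b$ by decreasing modulus and cut them into groups of $m$. This writes $u_b$ as a sum of vectors with at most $m$ nonzero entries, whose Euclidean norms add up to at most $\|u_b\|_{\ell_2}+m^{-1/2}\|u_b\|_{\ell_1}\leq3\sigma_b$.

Let $\cN_b$ be a union of $1/2$-nets of the unit spheres of the $m$-dimensional coordinate subspaces of $\CC^{L_b}$, chosen so that $|\cN_b|\leq(25n_2)^m$. Then
\begin{equation}\label{hull}
u_b(x,y)\in6\sigma_b\operatorname{absconv}\cN_b,\qquad\sum_{b=1}^p\log|\cN_b|\leq n .
\end{equation}

\emph{Random signs.} Let $\Omega$ be the set of $\alpha\in\{0,1\}^I$ with $|\alpha|\leq3k$, and put $\sigma_0^2:=\sum_{\alpha\in\Omega}r^{2\alpha}$. Since $W(I)\leq k$, the truncation estimate used for $g_b$ gives $\sigma_0\geq ce^{W(I)/2}$. With independent random signs, let
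$$
\Phi(z,u_1,\ldots,u_p):=\sum_{\alpha\in\Omega}\ \sum_{j_1\in L_1,\ldots,j_p\in L_p}
\varepsilon_{\alpha,j_1,\ldots,j_p}\,r^\alpha z^\alpha u_{1,j_1}\cdots u_{p,j_p}.
$$
At each point of $\TT^I\times\cN_1\times\cdots\times\cN_p$ this is a Rademacher sum of variance $\sigma_0^2$. By \eqref{bern}, the supremum in $z$ is at most twice the maximum over a fixed grid of $(Ck)^n$ points. Hoeffding's inequality and a union bound give signs for which $|\Phi|\leq C\sigma_0\sqrt{n\log k}$ on the whole product.

Define $f(x,z,y):=\Phi(z,u_1(x,y),\ldots,u_p(x,y))$. Multilinearity and \eqref{hull} show that
$$
\|f\|_\infty\leq C6^p\sqrt{n\log k}\ \sigma_0\sigma_1\cdots\sigma_p .
$$
When $f$ is expanded, all the monomials that arise are distinct, and each coefficient has modulus equal to the value of its monomial at $r$. Hence $M(f,r)=\sigma_0^2\sigma_1^2\cdots\sigma_p^2$. By \eqref{gb},
$$
\cB(r)\geq\frac{M(f,r)}{\|f\|_\infty}\geq c\,(c\sqrt T)^p\,\frac{\exp((S_n-S_{i_0})/2)}{\sqrt{n\log k}} .
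$$
Choose $T$ so that $c\sqrt T\geq e$. Since $\cB(r)<\infty$, we get $S_n\leq k-2p+\log\log k+O(1)$, which is at most $k-p$ for large $n$.
\end{proof}

Changing finitely many radii within $[0,1)$ does not affect whether $\cB(r)$ is finite. Theorems \ref{suff} and \ref{nec} therefore have the following consequence.

\begin{corollary}
Let $\lambda\geq0$, and let $r_i\in[0,1)$ satisfy
$$
r_i^2=\frac1i\Big(1-\frac\lambda{(\log i)^{2/3}}\Big)\qquad\text{for large }i .
$$
There is $\lambda_0\in(0,\infty)$ such that $\cB(r)<\infty$ for $\lambda>\lambda_0$ and $\cB(r)=\infty$ for $\lambda<\lambda_0$. Moreover, there is a bounded holomorphic function on the unit ball of $c_0$ whose power series does not converge absolutely at $((i+1)^{-1/2})_{i\geq1}$.
\end{corollary}

\begin{proof}
In the first case $S_n=\log n-3\lambda(\log n)^{1/3}+O(1)$, and $\cB$ is nondecreasing in each radius. In the second case $S_n=\log n+O(1)$.
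\end{proof}

\section{Bohr inequalities for Dirichlet polynomials}

Let $p_1,p_2,\ldots$ be the primes. Bohr's correspondence \cite{B1} replaces $n^{-it}$ by $z^\alpha$ when $n=\prod p_i^{\alpha_i}$, and it preserves the supremum norm. Let $\Psi(N,y)$ be the number of $n\leq N$ with $P(n)\leq y$, and put $u:=\log N/\log y$. We need four known facts.

The Kahane--Salem--Zygmund inequality \cite{Ka} provides, for any $\Psi$ monomials of degree at most $m\geq2$ in $n$ variables, signs for which their signed sum has supremum at most $C(n\Psi\log m)^{1/2}$. Helson's inequality \cite{He} states that $\sum|a_n|^2/\mathrm d(n)\leq\|g\|_1^2$, where $g$ corresponds to $\sum a_nn^{-it}$ and $\mathrm d$ is the divisor function. By \cite{CEP},
\begin{equation}\label{cep}
\Psi(N,y)=Nu^{-(1+o(1))u}\qquad\text{as }u\to\infty\text{ with }u\leq(\log N)^{2/3}.
\end{equation}
Finally, define $\sigma>0$ by
\begin{equation}\label{saddle}
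\sum_{p\leq y}\frac{\log p}{p^\sigma-1}=\log N .
\end{equation}
Hildebrand and Tenenbaum \cite[Theorem 1]{HT} proved that, as $u,y\to\infty$,
\begin{equation}\label{ht}
\Psi(N,y)\sim\frac{N^\sigma\prod_{p\leq y}(1-p^{-\sigma})^{-1}}{\sigma\sqrt{2\pi\phi}},
\qquad\phi:=\sum_{p\leq y}\frac{p^\sigma(\log p)^2}{(p^\sigma-1)^2}.
\end{equation}

\begin{theorem}\label{sidon}
Let $R(N):=\sum_{n\leq N}1/P(n)$. There is an absolute constant $C$ such that, for all large $N$,
$$
(\log N)^{-1}R(N)^{1/2}\leq S(N)\leq(\log N)^CR(N)^{1/2}.
$$
\end{theorem}

\begin{proof}
Splitting the range of $P(n)$ dyadically, we see that
\begin{equation}\label{R}
\sup_{y\geq2}\frac{\Psi(N,y)}y\leq R(N)\leq C\log N\,\sup_{y\geq2}\frac{\Psi(N,y)}y .
$$
The Kahane--Salem--Zygmund inequality gives $S(N)^2\geq c\Psi(N,y)/(y\log\log N)$. This is the argument of \cite{KQ} and \cite{dlB}, and it proves the lower bound.

For the upper bound, let $f$ correspond to $\sum_{n\leq N}a_nn^{-it}$, with $\|f\|_\infty\leq1$. Put
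$$
\cL:=\sqrt{\log N\log\log N},\qquad y_0:=e^{\cL/8},\qquad Y:=e^{2\cL},\qquad P_2(n):=P(n/P(n)).
$$
By \eqref{cep} with $y=e^\cL$, we have $R(N)\geq Ne^{-(3/2+o(1))\cL}$. Any set of at most $R(N)$ integers contributes at most $R(N)^{1/2}$ to $\sum|a_n|$, by the Cauchy--Schwarz inequality. We distinguish three cases.

\emph{Case 1: $P(n)>Y$.} At most $2N/Y\leq R(N)$ of these $n$ are divisible by $P(n)^2$. For the others, select each prime in $(Y,N]$ independently with probability $1/\log N$. With probability at least $c/\log N$, the only selected prime dividing $n$ is $P(n)$. Let $\sum_pz_pg_p$ be the part of $f$ that is linear in the selected variables. Then $\sum_p|g_p|\leq1$ pointwise, and each $g_p$ involves only integers up to $N/Y$. By Helson's inequality, the moduli of the coefficients of all the $g_p$ add up to at most $C(N\log N/Y)^{1/2}$. Taking expectations, we find that this case contributes at most $CR(N)^{1/2}$.

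\emph{Case 2: $P(n)\leq Y$ and $P_2(n)\leq y_0$.} By \eqref{cep}, the number of these $n$ is at most $Y\Psi(N,y_0)=Ne^{-(2+o(1))\cL}\leq R(N)$.

\emph{Case 3: $y_0<P_2(n)\leq P(n)\leq Y$.} Cover $(y_0,Y]$ by at most $(\log N)^2$ intervals $I=(y,y+y/\log N]$ with $y_0\leq y\leq Y$. It suffices to treat the $n$ with $P_2(n)$ in one such interval. Here
$$
u\asymp\sqrt{\log N/\log\log N},\qquad\log y\asymp u\log\log N .
$$

We first locate the solution $\sigma$ of \eqref{saddle}. Mertens' estimate $\sum_{p\leq x}(\log p)/p=\log x+O(1)$ shows that $\sigma<1$. Restricting \eqref{saddle} to $p>y^{3/4}$, it also shows that $\log N\geq c\,y^{3(1-\sigma)/4}\log y$. Hence
\begin{equation}\label{sig}
y^{1-\sigma}\leq Cu^{4/3},\qquad1-\sigma\leq C/u .
\end{equation}
Splitting the primes at $\sqrt y$ and using \eqref{saddle} again, we obtain
$$
s:=\sum_{p\leq y}p^{-\sigma}\leq Cy^{(1-\sigma)/2}\log\log N+2u\leq Cu .
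$$
Since $\phi\leq C\log y\log N$, formula \eqref{ht} gives
\begin{equation}\label{rankin}
N^\sigma e^s\leq C\,\Psi(N,y)\log N .
\end{equation}

Give the prime $p$ the radius $p^{-\sigma/2}$. We apply Theorem \ref{mixed}, with the primes up to $y$ as the first set of variables and the primes in $(y,Y]$ as the second. The variables beyond $Y$ are set to zero. Take $\tau:=y^{-\sigma/2}$ and $l:=C_1u$, where $C_1$ is a large absolute constant. By \eqref{sig}, the constant $K$ is absolute, and
$$
s_l\leq\sum_{p\leq e^{3l}}p^{-\sigma}\leq C\log\log N,\qquad\tau^{1-256/l}\leq(\log N)^Cy^{-1/2}.
$$
Each $n$ under consideration has $d\geq2$ prime factors greater than $y$, counted with multiplicity, and at least $d-1$ of them lie in $I$. For the corresponding set $\Gamma$, the first estimate in \eqref{sig} and $Y\leq y^{16}$ give
$$
X\leq w^{d-1}\sum_{p\leq Y}p^{-\sigma}\leq w^{d-1}(\log N)^C,\qquad
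w:=\sum_{p\in I}p^{-\sigma}\leq\frac{Cu^{4/3}}{\log N}=o(1).
$$
Since $1\leq N^{\sigma/2}n^{-\sigma/2}$ for $n\leq N$, these $n$ contribute at most
$$
(\log N)^CN^{\sigma/2}e^{s/2}y^{-1/2}\sum_{d\geq2}C^dw^{(d-1)/4}
\leq(\log N)^C\big(\Psi(N,y)/y\big)^{1/2},
$$
where we used \eqref{rankin}. The upper bound now follows from \eqref{R}.
\end{proof}

\end{document}
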